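\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\g}{\mathrm{g}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Wr}{Wr}
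\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Elliptic Ruijsenaars operators on interlacing configurations]
{Elliptic Ruijsenaars difference operators on interlacing configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For three or more particles and arbitrary real coupling, we classify the finite lattices inside the Weyl alcove to which the elliptic Ruijsenaars operators truncate. They consist of configurations that interlace with their own translate, and they include lattices in the non-simplicial polytopes of Feh\'er and Kluck. On each of these lattices, and for every nome $0<p<1$, the operators are shown to be commuting normal operators with simple joint spectrum. In the non-simplicial case the joint spectrum is identified with a set of superperiodic Baxter equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The elliptic Ruijsenaars operators \cite{rui} are the quantum integrals of a relativistic system of $N=n+1$ particles on a circle. They depend on a coupling $\g$, a real period $L$ and a nome $p$. Van Diejen and G\"orbe \cite{die-gor} showed that for $L=N\g+m$, with $\g>0$ and $m\in\mathbb{N}$, these operators restrict to a finite lattice labelled by bounded partitions. Their main theorem provides an orthogonal basis of joint eigenfunctions, each of which is determined by its eigenvalues through a recurrence. The trigonometric case goes back to \cite{die-vin}, and an application to fusion rings is given in \cite{die-gor:fusion}.

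That truncation confines the coupling to the interval $0<\g/L<1/N$, whereas Feh\'er and Kluck \cite{feh-klu} found a compact form of the classical trigonometric system for all but finitely many values of $\g/L$ in $(0,1)$. For couplings of \emph{type (i)} the configuration space is a simplex in the interior of the Weyl alcove. For these couplings the classical elliptic system was constructed in \cite{feh-gor}, and the quantum trigonometric system was solved in \cite{gor-hal}. For couplings of \emph{type (ii)}, which occur when $N\geq4$, the configuration space is a more complicated polytope that touches the walls of the alcove. The number of type (ii) intervals grows quadratically with $N$, and that of type (i) intervals at most linearly \cite{feh-dul}.

In this paper the diagonalization theorem of \cite{die-gor} is extended to the whole range of couplings. For $N\geq 3$ we determine all finite lattices in the alcove to which the operators truncate (Theorem \ref{classification:thm}). They fall into two regimes. Regime I contains the lattice of \cite{die-gor} and corresponds to type (i). In regime II both $\g$ and $L$ are integers, and every rational coupling $\g/L$ of type (ii) occurs. In both regimes we prove that there is an orthogonal joint eigenbasis and that the joint spectrum is simple for \emph{every} $0<p<1$ (Theorem \ref{diagonalization:thm}). In regime II we also determine the spectrum: it consists precisely of the vectors for which an explicit difference equation in one variable has scalar monodromy.

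The recurrence of \cite{die-gor} carries over to regime I with little change, but it depends on the lattice being a simplex. In regime II we embed the model in an inhomogeneous restricted face model \cite{jim-miw-oka,jim-kun-miw-oka,fel-ren} with a twisted boundary condition. The link between Ruijsenaars operators and fused transfer matrices is due to Hasegawa \cite{has} and to Felder and Varchenko \cite{fel-var}, and the functional relations that we need are of the kind found by Bazhanov and Reshetikhin \cite{baz-res}. As the inhomogeneities vary, the eigenvalues sweep out a Quot scheme on an elliptic curve (cf.\ \cite{wit} for the relation between fusion rules and Grassmannians). This scheme turns out to be smooth and connected. Connectedness propagates the simplicity of one Perron--Frobenius eigenvalue to all generic eigenvalues, and smoothness then rules out degenerate eigenspaces at the special point of interest. The idea of controlling a Bethe algebra through a Wronski map with smooth source is taken from Mukhin, Tarasov and Varchenko \cite{muk-tar-var}; see \cite{tho-var} for an elliptic Wronski map in the $\mathfrak{sl}_2$ Gaudin model.

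The lattices are introduced in Section \ref{sec2} and the inner product in Section \ref{sec3}. Section \ref{sec4} states the main theorem and proves it in regime I. Sections \ref{sec5} and \ref{sec6} treat the face model and the Quot scheme, and Section \ref{sec7} completes the proof in regime II. Some consequences are collected in Section \ref{sec8}. The classification is proved in Appendix \ref{app}.

\begin{note}
As in \cite{die-gor} we write
\[
[z]=\frac{\vartheta_1(\frac{\alpha}{2}z;p)}{\frac{\alpha}{2}\vartheta_1'(0;p)}\qquad \Bigl(\alpha=\frac{2\pi}{L}>0,\quad 0<p=e^{\mathrm{i}\pi\tau/L}<1\Bigr),
\]
with $\tau\in\mathrm{i}\mathbb{R}_{>0}$. This odd entire function has simple zeros on $L\Z+\tau\Z$, is positive on $(0,L)$, and satisfies
$[z+L]=-[z]$ and $[z+\tau]=-p^{-1}e^{-\mathrm{i}\alpha z}[z]$. Two classical identities will be used. The first is Frobenius' determinant
\begin{equation}\label{frobenius}
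\det_{1\leq i,j\leq r}\frac{[v+a_i+b_j]}{[v][a_i+b_j]}=\frac{[v+\sum_i(a_i+b_i)]}{[v]}\,\frac{\prod_{i<j}[a_i-a_j][b_i-b_j]}{\prod_{i,j}[a_i+b_j]}.
\end{equation}
The second is the interpolation formula for $\phi(w)=\prod_{l=1}^N[\xi_l-w]$:
\begin{equation}\label{interpolation}
\phi(w)=\sum_{j=1}^N\phi(y_j)\frac{[v+y_j-w]}{[v]}\prod_{l\neq j}\frac{[y_l-w]}{[y_l-y_j]},\qquad v=\sum_l(\xi_l-y_l).
\end{equation}
\end{note}

\section{Lattice Ruijsenaars models on interlacing configurations}\label{sec2}

\subsection{Truncated Ruijsenaars operators}
Let $N=n+1\geq2$. A point $x\in\mathbb{R}^N$ is extended to a sequence by $x_{j+N}=x_j-L$, and subsets $J\subset\{1,\ldots,N\}$ are read modulo $N$. We write $\eps_j$ for the unit vectors, $\eps_J=\sum_{j\in J}\eps_j$, $\mathbf{1}=(1,\ldots,1)$ and $|x|=x_1+\cdots+x_N$. The open alcove is
$\cA=\{x\mid x_j>x_{j+1}\text{ for all } j\in\Z\}$. Ruijsenaars' commuting operators \cite{rui} map $f(x)$ to $\sum_{|J|=r}V_J(x)f(x+\eps_J)$, where
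\[
V_J(x)=\prod_{j\in J,\ k\notin J}\frac{[x_j-x_k+\g]}{[x_j-x_k]}.
\]
We impose the condition
\begin{equation}\label{truncation}
\boxed{\kappa L=N\g+m\quad\text{with}\ m\in\mathbb{N},\ \kappa\in\{1,\ldots,N\},}
\end{equation}
in one of the following two regimes.
\begin{itemize}
\item[I.] There are integers $\nu$ and $1\leq\kappa'<N$ with $\kappa\kappa'=1+\nu N$, and $\gamma=(\g-\nu m)/\kappa$ is positive.
\item[II.] Both $\g$ and $L$ are integers and $2\leq m\leq L-N$. In this regime we put $\gamma=1$.
\end{itemize}
The setting of \cite{die-gor} is regime I with $\kappa=1$. Integral parameters with $m=1\leq L-N$ belong to regime I, because $L>\kappa'$ gives $\g>\nu$. Our lattice is
\begin{equation}\label{lattice}
\Gamma=\{x\in\gamma(n,\ldots,1,0)+\Z^N\mid x_j-x_{j+\kappa-1}<\g\leq x_j-x_{j+\kappa}\ \text{for all}\ j\}.
\end{equation}
The inequalities say that $x$ interlaces with $x-\g\mathbf{1}$, and they imply that $\Gamma\subset\cA$. Thus $\overline{\Gamma}=\Gamma/\Z\mathbf{1}$ is finite. On the space $\mathcal{C}(\overline\Gamma)$ of complex functions on $\overline\Gamma$ we define
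\begin{equation}\label{Dr}
(D_rf)(x)=\sum_{|J|=r,\ x+\eps_J\in\Gamma}V_J(x)f(x+\eps_J)\qquad(r=1,\ldots,n).
\end{equation}
Let $\Lambda^{(n,m)}$ be the set of partitions with at most $n$ parts, each of size at most $m$.

\begin{lemma}[Simplicial Lattices]\label{simplex:lem}
In regime I, the relations $x_{i\kappa}-x_{(i+1)\kappa}=\g+\lambda_i-\lambda_{i+1}$ $(1\leq i\leq n)$ define a bijection $\lambda\mapsto x(\lambda)$ from $\Lambda^{(n,m)}$ onto $\overline\Gamma$. Moreover, $V_J(x)=0$ if $x\in\Gamma$ and $x+\eps_J\notin\Gamma$.
\end{lemma}

\begin{proof}
We have $\g=\kappa\gamma+\nu m$ and $L=N\gamma+\kappa'm$. On the coset in Eq. \eqref{lattice} the numbers $a_j=x_j-x_{j+\kappa}-\g$ are therefore integers, with $a_1+\cdots+a_N=m$. Conversely, any such integers determine a point of the coset modulo $\Z\mathbf{1}$, through
\begin{equation}\label{gaps}
x_j-x_{j+1}=\gamma+a_j+a_{j+\kappa}+\cdots+a_{j+(\kappa'-1)\kappa}.
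\end{equation}
If all $a_j\geq0$, then $x_{j+1}-x_{j+\kappa}=\g+a_j-(x_j-x_{j+1})<\g$. So $\Gamma$ is cut out by the inequalities $a_j\geq0$ alone, which gives the bijection. If $x+\eps_J\notin\Gamma$, then $a_j=0$ for some $j\notin J$ with $j+\kappa\in J$, and $V_J(x)$ has the vanishing factor $[x_{j+\kappa}-x_j+\g]$.
\end{proof}

In regime II the lattice contains the point $x_j=\lfloor-jL/N\rfloor$, since $(\kappa-1)L/N\leq\g-1$ and $\g\leq\kappa L/N$. It need not be a simplex: for $(N,L,\g,\kappa)=(4,12,5,2)$ one finds $|\overline\Gamma|=19$. Any rational number strictly between $(\kappa-1)/N$ and $\kappa/N$ is the ratio $\g/L$ of parameters in regime II, as one sees by scaling its numerator and denominator.

\subsection{Classification of truncation lattices}
Let $\g\in\mathbb{R}$ and $L>0$ be arbitrary for the moment. The product of the coefficients of the hop $x\to x+\eps_J$ and of the hop back is
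\[
W_J(x)=V_J(x)V_{J^c}(x+\eps_J)=\prod_{j\in J,\ k\notin J}\frac{[x_j-x_k+\g][x_j-x_k+1-\g]}{[x_j-x_k][x_j-x_k+1]}.
\]
Call the hop \emph{open} if the numerator on the right is nonzero. The set $\Gamma$ of all points that can be reached from a given point by open hops and translations over $\pm\mathbf{1}$ is called a \emph{truncation lattice} if
\begin{itemize}
\item[(a)] $\Gamma\subset\cA$, and
\item[(b)] whenever $x\in\Gamma$ and $x+\eps_j\notin\Gamma$, the weight $W_{\{j\}}$ vanishes at $x$ as a meromorphic function of $x_j$.
\end{itemize}
In words, the particles never meet or pass each other, and a zero that stops a particle is not cancelled by a pole. No positivity is assumed. The notion is invariant under the substitutions $\g\to\g\pm L$ and $\g\to1-\g$.

\begin{theorem}[Classification]\label{classification:thm}
Let $N\geq3$. Up to these substitutions and a translation along $\mathbf{1}$, every truncation lattice with $|\overline\Gamma|>1$ is of the form \eqref{lattice}, with parameters in regime I or II.
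\end{theorem}

The proof is independent of what follows and is given in Appendix \ref{app}. From now on $\Gamma$ denotes the lattice \eqref{lattice}.

\section{Hilbert space}\label{sec3}

\subsection{Inner product}
For $\kappa>1$ the coefficients $V_J$ can be negative. Only the sign of $W_J$ matters, however (cf.\ \cite{gor-hal} for type (i)).

\begin{lemma}[Positivity]\label{positivity:lem}
If $x$ and $x+\eps_J$ belong to $\Gamma$, then $W_J(x)>0$.
\end{lemma}

\begin{proof}
On $\Gamma$ one has $x_l-x_j\geq\g$ if $l\leq j-\kappa$ and $x_l-x_j<\g$ otherwise. Hence
\begin{equation}\label{nocrossing}
\text{no difference $x_l-x_j$ $(j,l\in\Z)$ takes both values $\g$ and $\g-1$ on $\Gamma$.}
\end{equation}
In particular $V_J(x)\neq0$. The sign of $[x_j-x_k+\g]/[x_j-x_k]$ is given by the parity of the number of $l\equiv k$ (mod $N$) with $0<x_l-x_j<\g$, that is, with $j-\kappa<l<j$. The sign of $V_J(x)$ is thus given by the parity of
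$\sum_{0<s<\kappa}|\{j\in J\mid j-s\notin J\}|$. This number does not depend on $x$. It is unchanged by $J\to J^c$, because a permutation moves as many elements out of $J$ as into $J$.
\end{proof}

For $1\leq j<k\leq N$, choose a positive function $\delta_{jk}$ on the set of values of $x_j-x_k$ on $\Gamma$, such that
\[
\frac{\delta_{jk}(d+1)}{\delta_{jk}(d)}=\left|\frac{[d+1][d+\g]}{[d][d+1-\g]}\right|
\]
whenever $d$ and $d+1$ are both values. The right-hand side is finite and nonzero by \eqref{nocrossing}. In regime II one may take $\delta_{jk}(d)=|[d]\prod_{|s|<\g}[d+s]|$, with the vanishing factors left out. The weights $\Delta(x)=\prod_{j<k}\delta_{jk}(x_j-x_k)$ turn $\mathcal{C}(\overline\Gamma)$ into a Hilbert space $\ell^2(\overline\Gamma,\Delta)$, with
\[
\langle f,h\rangle_\Delta=\sum_{x\in\overline\Gamma}f(x)\overline{h(x)}\Delta(x).
\]

\subsection{Adjoints}

\begin{proposition}[Adjoint]\label{adjoint:prp}
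The adjoint of $D_r$ in $\ell^2(\overline\Gamma,\Delta)$ is $D_{N-r}$.
\end{proposition}

\begin{proof}
Let $x$ and $y=x+\eps_J$ lie in $\Gamma$. Comparing the factors for each pair $j<k$ gives $\Delta(y)/\Delta(x)=|V_J(x)/V_{J^c}(y)|$. By Lemma \ref{positivity:lem} it follows that $V_J(x)\Delta(x)=V_{J^c}(y)\Delta(y)$. Since $y+\eps_{J^c}=x+\mathbf{1}$, this is the claim.
\end{proof}

\section{Eigenfunctions}\label{sec4}

\subsection{Diagonalization}
A linear difference equation with unit step and meromorphic coefficients will be called \emph{superperiodic with multiplier} $\omega\in\C^*$ if, for generic $v_0\in\C$, all its solutions on $v_0+\Z$ satisfy $Q(v+L)=\omega Q(v)$ (cf.\ \cite{kri}). For $\mathbf{e}=(\e_1,\ldots,\e_n)\in\C^n$ we set $\e_0=\e_N=1$.

\begin{theorem}[Diagonalization]\label{diagonalization:thm}
Let $0<p<1$, and let the parameters satisfy Eq. \eqref{truncation} in regime I or II.

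\emph{(i)} The operators $D_1,\ldots,D_n$ commute, and $\ell^2(\overline\Gamma,\Delta)$ has an orthogonal basis of joint eigenfunctions.

\emph{(ii)} The joint spectrum is simple: a solution of $D_r\psi=\e_r\psi$ $(r=1,\ldots,n)$ is determined by $\mathbf{e}$ up to a constant factor.

\emph{(iii)} In regime I no joint eigenfunction vanishes at $x(0)$, and $\psi(x(\mu))=p_\mu(\mathbf{e})\psi(x(0))$. Here $p_\mu$ is a real polynomial whose leading monomial in the dominance order is a nonzero multiple of $\prod_r\e_r^{\mu_r-\mu_{r+1}}$.

\emph{(iv)} In regime II a vector $\mathbf{e}\in\C^n$ belongs to the joint spectrum if and only if the Baxter equation
\begin{equation}\label{baxter}
\sum_{r=0}^N(-1)^r\e_r\,[v-r\g]\,Q(v-r)=0
\end{equation}
is superperiodic (with some multiplier).
\end{theorem}

\subsection{Proof of Theorem \ref{diagonalization:thm} in regime I}
We follow \cite{die-gor}. If $\gamma$ is irrational, no $V_J$ has a pole on the coset in Eq. \eqref{lattice}. By Lemma \ref{simplex:lem} the $D_r$ then inherit the commutativity of Ruijsenaars' operators, and this extends to all $\gamma>0$ by continuity. By Proposition \ref{adjoint:prp} the operators are normal, which gives (i).

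Given $\mu\neq0$, choose $r$ with $\mu_r>\mu_{r+1}$. Put $x=x(\mu-1^r)$ and $J_r=\{\kappa,2\kappa,\ldots,r\kappa\}$. The $r$th eigenvalue equation at $x$ reads
\[
V_{J_r}(x)\,\psi(x(\mu))=\e_r\psi(x)-\sum_{\substack{|J|=r,\ J\neq J_r\\ x+\eps_J\in\Gamma}}V_J(x)\psi(x+\eps_J),
\]
where $V_{J_r}(x)\neq0$ by Lemma \ref{positivity:lem}. The partitions that label the points on the right are strictly smaller than $\mu$ in the dominance order of $\mathfrak{sl}_N$ weights, except for $\mu-1^r$. All of them have a smaller pairing with the Weyl vector than $\mu$. Induction on this pairing yields (iii), and hence (ii). \qed

\section{Face transfer matrices}\label{sec5}
In Sections \ref{sec5}--\ref{sec7} the parameters are in regime II. In particular $L\geq N+2$.

\subsection{Paths and fusion}
A \emph{path} of length $s$ is a sequence $\bx=(x^0,\ldots,x^s)$ in $\cA\cap\Z^N$ with $x^a=x^{a-1}+\eps_{i_a}$. Its \emph{contents} are $c_a(\bx)=x^{a-1}_{i_a}$. Let $\cP_s=\bigoplus_{x,y}\cP_s(x,y)$ be the span of these paths, graded by their endpoints, and let $\otimes$ denote concatenation. For $1\leq a<s$ define
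\begin{equation}\label{R}
R_a(u)\bx=\frac{[1][d-u]}{[u][d]}\,\bx+\frac{[d-1]}{[d]}\,\bx',\qquad d=c_a(\bx)-c_{a+1}(\bx).
\end{equation}
Here $\bx'$ arises by exchanging the steps $a$ and $a+1$, and the second term is omitted if $i_a=i_{a+1}$. If $\bx'$ leaves $\cA$, then $d\equiv1$ (mod $L$) and its coefficient vanishes. Up to normalization and gauge, these are the weights of the restricted $A_n^{(1)}$ face model. They satisfy \cite{jim-miw-oka} (see also \cite[Section 4]{fel-ren})
\begin{align}
R_a(u)R_{a+1}(u+v)R_a(v)&=R_{a+1}(v)R_a(u+v)R_{a+1}(u),\label{ybe}\\
R_a(u)R_a(-u)&=[u+1][u-1]/[u]^2.\label{inversion}
\end{align}
The same relations hold in the unrestricted model, in which $x^0\in\C^N$ is generic and all sequences of steps are allowed.

By Eq. \eqref{R}, the space $\cR_a=\operatorname{im}R_a(1)=\ker R_a(-1)$ is spanned by the paths with $i_a=i_{a+1}$ and by the sums $\bx+\bx'$ in which both terms are paths. Put
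\[
\cE^s=\cP_s\Big/\sum_a\cR_a,\qquad\cS^s=\bigcap_a\cR_a\subset\cP_s .
\]
We write $x\prec y$ if $x_j\leq y_j<x_{j-1}$ for all $j$. This means that every ordering of the steps from $x$ to $y$ is a path.

\begin{lemma}[Fusion]\label{fusion:lem}
Let $|y|-|x|=s$. The space $\cE^s(x,y)$ vanishes unless $y=x+\eps_I$ for a subset $I$. In that case it is one-dimensional, and $\bx\mapsto\eps_{i_1}\wedge\cdots\wedge\eps_{i_s}$ is injective on it. The space $\cS^s(x,y)$ vanishes unless $x\prec y$. In that case it is spanned by the sum of all paths from $x$ to $y$.
\end{lemma}

\begin{proof}
Denote the step of particle $j$ from $c$ to $c+1$ by $(j,c)=(j+N,c-L)$. The paths from $x$ to $y$ are the linear extensions of the partial order on the required steps that is generated by
\begin{equation}\label{order}
(j,c)<(j,c+1),\qquad(j,c)<(j+1,c-1).
\end{equation}
Any two of them are connected by exchanges of adjacent steps, so they agree in $\cE^s$ up to sign. If no particle moves twice, their class is nonzero, because the wedge map kills every $\cR_a$. Otherwise some $(j,c)$ and $(j,c+1)$ both occur. A chain from $(j,c)$ to $(j,c')$ that uses the second relation has $c'\geq c+L-N\geq c+2$. Hence $(j,c+1)$ covers $(j,c)$, the two steps are adjacent in some linear extension, and the class vanishes.

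A combination of paths lies in $\cS^s$ precisely when its coefficients, extended by zero to all orderings of the steps, are invariant under exchanges. This gives the second claim.
\end{proof}

\subsection{Transfer matrices}
The weights \eqref{R} are invariant under the maps
\[
(\rho x)_j=x_{j-1}\quad\text{and}\quad\sigma x=\rho^\kappa x-\g\mathbf{1}.
\]
Notice that $|\rho x|=|x|+L$, $|\sigma x|=|x|+m$ and $\Gamma=\{x\in\Z^N\mid x\prec\sigma x\}$. A path of length $m$ is called \emph{closed} if $x^m=\sigma x^0$. Let $\cH\neq0$ be the finite-dimensional space of $\rho$-invariant functions on closed paths. We identify $f\in\cH$ with the formal sum $\sum_{\bx} f(\bx)\bx$. The operators $R_1,\ldots,R_{m-1}$ act on $\cH$, and so do
\[
(Tf)(\bx)=f(\bx+\mathbf{1}),\qquad(Uf)(\bx)=f(x^1,\ldots,x^m,\sigma x^1).
\]

For $\mathbf{u}\in\C^s$ and $z\in\C^k$, the operator
\[
M(\mathbf{u},z)=M_k\cdots M_1,\qquad M_a=R_a(u_1-z_a)\cdots R_{a+s-1}(u_s-z_a),
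\]
maps $\cP_s\otimes\cP_k$ to $\cP_k\otimes\cP_s$. By Eq. \eqref{ybe}, it maps $\cR_b\otimes\cP_k$ into $\cP_k\otimes\cR_b$ if $u_{b+1}=u_b+1$, and $\cP_s\otimes\cR_a$ into $\cR_a\otimes\cP_s$ if $z_{a+1}=z_a+1$. When $M$ is invertible, these restrictions are bijective.

Fix $z\in\C^m$, take $\mathbf{u}=(u,u+1,\ldots,u+s-1)$, and let $X=\cE^r\otimes\cS^{s-r}$. Writing $M(w\otimes\by)=\sum_{\bx}\bx\otimes M_{\bx\by}w$ for $w\in X$, we define an operator $t_X(u)$ on $\cH$ by
\[
(t_X(u)f)(\bx)=\sum_{\by\ \mathrm{closed}}\operatorname{tr}_{X(x^0,y^0)}(\sigma^{-1}M_{\bx\by})\,f(\by).
\]
These transfer matrices have the usual properties (cf.\ \cite[Section 3]{fel-ren}). Being traces, they are multiplicative under $\otimes$ and additive in exact sequences compatible with $M$ and $\sigma$. Any two of them commute, because for generic $u-u'$ the map $M(\mathbf{u},\mathbf{u}')$ is an isomorphism $X\otimes X'\to X'\otimes X$ that is compatible with $M$ by Eq. \eqref{ybe}. In the same way, $R_a(z_a-z_{a+1})$ intertwines them with the transfer matrices in which $z_a$ and $z_{a+1}$ are exchanged. We set
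\[
B_r(v)=t_{\cE^r}(v-r+1),\qquad H_s(u)=t_{\cS^s}(u),\qquad\theta(v)=\prod_{a=1}^m[v-z_a].
\]

To compute $B_r$ we use the $N\times N$ matrix
\[
\Phi(x,x';v)_{ij}=\frac{[v+x'_j-x_i]}{[v]}\,\frac{\prod_{l\neq j}[x'_l-x_i]}{\prod_{l\neq i}[x_l-x_i]} .
\]
Formula \eqref{interpolation}, with $\phi(w)=[v+x''_k-w]\prod_{l\neq k}[x''_l-w]$, $y=x'$ and $w=x_i$, shows that
\begin{equation}\label{cocycle}
\Phi(x,x';v+|x''|-|x'|)\,\Phi(x',x'';v)=\Phi(x,x'';v).
\end{equation}

\begin{lemma}[Minors]\label{minors:lem}
Let $X=\cE^r$, $v=u+r-1$ and $z\in\C^k$. If $\bx,\by$ are paths of length $k$ with $y^a=x^a+\eps_{I_a}$, then in the wedge bases
\begin{equation}\label{minors}
M_{\bx\by}=\prod_{a=1}^k\det\Phi(x^{a-1},x^a;v-z_a)_{I_{a-1},I_a}.
\end{equation}
If $z_{a+1}=z_a+1$ for all $a$ and $y^0\prec y^k$, then the sum of $M_{\bx\by}$ over all paths $\by$ from $y^0$ to $y^k$ equals $\det\Phi(x^0,x^k;v-z_k)_{I_0,I_k}$.
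\end{lemma}

\begin{proof}
For Eq. \eqref{minors} we may take $k=1$ and $z_1=0$. Let $\bx=(x,x+\eps_h)$ and $I=I_0$. The matrix $\Phi=\Phi(x,x+\eps_h;v)$ has the diagonal entries $\phi_i=[x_i-x_h-1]/[x_i-x_h]$ for $i\neq h$. Its other nonzero entries lie in row $h$:
\[
\Phi_{hh}=\frac{[v+1]}{[v]},\qquad\Phi_{hj}=\frac{[1][x_h-x_j-v]}{[v][x_h-x_j]}\quad(j\neq h).
\]
Each factor of $M=R_1\cdots R_r$ acts on two steps that start at a point of the incoming path. No denominator $[d]$ vanishes, therefore, and we may compute in the unrestricted model and specialize $x$ afterwards. In that model the steps in $I$ can be ordered at will. If $h\notin I$, the step $h$ has to be exchanged with all the others, which has weight $\prod_{i\in I}\phi_i$. If $h\in I$, we order $I$ so that $h$ comes last, and call the following step $j$. Then $R_r(v)$ has to leave $h$ in place, with weight $\Phi_{hj}$, after which $h$ is exchanged with the remaining steps, with weight $\prod_{i\in I\setminus\{h\}}\phi_i$. In both cases the result is the minor of $\Phi$.

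These formulas also show that $x^a+\eps_{I_a}-x^{a-1}-\eps_{I_{a-1}}$ is a unit vector whenever the $a$th minor is nonzero. If $y^0\prec y^k$, every such sequence from $y^0$ to $y^k$ is a path. The sum over $\by$ is thus the full sum over $I_1,\ldots,I_{k-1}$, and the Cauchy--Binet formula and Eq. \eqref{cocycle} apply.
\end{proof}

The $a$th factor in Eq. \eqref{minors} is a constant multiple of $[v-z_a+\eta_a]/[v-z_a]$, where
\[
\eta_a=c_a(\by)-c_a(\bx)=\sum_{i\in I_a}x^a_i-\sum_{i\in I_{a-1}}x_i^{a-1}.
\]
For closed paths $\sum_a\eta_a\equiv-r\g$ (mod $L$). Hence $\theta(v)B_r(v)$ is entire in $(v,z)$, and
\begin{equation}\label{quasi}
B_r(v+L)=B_r(v),\qquad B_r(v+\tau)=e^{\mathrm{i}\alpha r\g}B_r(v).
\end{equation}
Furthermore, $B_r$ is $L$-periodic in $z_a$, and the shift $z_a\to z_a+\tau$ conjugates it by the diagonal matrix $e^{\mathrm{i}\alpha c_a}$. With $A(x)=\prod_{i<j}[x_i-x_j]=A(\sigma x)$ one has $\det\Phi(x,x+\eps_h;v)=\frac{[v+1]A(x+\eps_h)}{[v]A(x)}$, so that
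\begin{equation}\label{BN}
B_N(v)=(-1)^{\kappa n}\frac{\theta(v+1)}{\theta(v)}\,T.
\end{equation}

By Lemma \ref{fusion:lem}, the subspace $\cH^{\mathrm{sym}}=\bigcap_{a<m}\ker R_a(-1)$ of $\cH$ is the space of $\rho$-invariant functions of $x^0\in\Gamma$. Formula \eqref{Dr} defines operators $D_1,\ldots,D_N$ on it, with $D_N=T$.

\begin{proposition}[Ruijsenaars Operators as Transfer Matrices]\label{string:prp}
At $z=z^*=(1-m,\ldots,-1,0)$ the operator $B_r(v)$ preserves $\cH^{\mathrm{sym}}$, and acts on it as
$(-1)^{\kappa r}\frac{[v-r\g]}{[v]}D_r$.
\end{proposition}

\begin{proof}
The subspace is invariant because $M$ maps $X\otimes\cS^m$ into $\cS^m\otimes X$. By Lemma \ref{minors:lem}, the matrix element between the points $x$ and $x+\eps_I$ of $\Gamma$ is the determinant over $i,j\in I$ of
\[
\Phi(x,\sigma x;v)_{i,j+\kappa}=(-1)^\kappa\frac{[v+x_j-x_i-\g]}{[v]}\,\frac{\prod_{l\neq j}[x_l-x_i-\g]}{\prod_{l\neq i}[x_l-x_i]}.
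\]
Here $j+\kappa$ is reduced modulo $N$, and the sign comes from the $\kappa$ coordinates that are shifted by $L$. By Eq. \eqref{frobenius} (for generic $\g$, and then by continuity) this determinant equals $(-1)^{\kappa r}\frac{[v-r\g]}{[v]}V_I(x)$.
\end{proof}

\subsection{Superperiodicity}
From now on $\omega=(-1)^{m+(\kappa+1)n}$.

\begin{proposition}[Superperiodicity]\label{super:prp}
For any $z\in\C^m$ and any joint eigenvalue $(b_r(v))_r$ of the operators $B_r(v)$, the equation
\begin{equation}\label{baxter:b}
\sum_{r=0}^N(-1)^rb_r(v)Q(v-r)=0\qquad(b_0=1)
\end{equation}
is superperiodic with multiplier $\omega$.
\end{proposition}

\begin{proof}
The identity of $\cP_K$ induces maps $\cE^r\otimes\cS^{K-r}\to\cE^{r+1}\otimes\cS^{K-r-1}$, which are compatible with $M$ and $\sigma$. Fix the endpoints $x,y$. By Lemma \ref{fusion:lem} these spaces have bases indexed by the sets $J$ with
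$y_{j+1}<(x+\eps_J)_j\leq y_j$ for all $j$. Call $j$ \emph{free} if this condition allows both $j\in J$ and $j\notin J$. The maps are given by exterior multiplication with $\sum_{j\ \mathrm{free}}\eps_j$, so they form an exact complex if some index is free. If the complex is nonzero and no index is free, then $y_j=x_j$ or $y_{j+1}=x_j$ for each $j$. The second alternative for $j$ excludes the first for $j+1$. Thus $y=x$ or $y=\rho x$, that is, $K=0$ or $K=L$. Consequently
\begin{equation}\label{koszul}
\sum_r(-1)^rB_r(u+r-1)H_{K-r}(u+r)=0\qquad(0<K<L).
\end{equation}

For $s>L-N$ one has $\cS^s=0$. For $s=L-N$ the space $\cS^s(x,y)$ is nonzero only if $y=\rho x-\mathbf{1}$. In this case Lemma \ref{minors:lem} shows that $M(0,\mathbf{u}):\cP_1\otimes\cS^s\to\cS^s\otimes\cP_1$ acts on the vector with first step $(x,x+\eps_h)$ by the factor
\[
\Phi(x,\rho x-\mathbf{1};1-u-s)_{h,h+1}=-\frac{[u+s]}{[u+s-1]}\,\frac{A(x+\eps_h)}{A(x)}.
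\]
By Eq. \eqref{inversion}, $M(\mathbf{u},0)M(0,\mathbf{u})=\frac{[u+s][u-1]}{[u+s-1][u]}$. Hence $M(\mathbf{u},0)$ acts by $-\frac{[u-1]A(x)}{[u]A(x+\eps_h)}$, and
\begin{equation}\label{Htop}
H_{L-N}(u)=(-1)^m\frac{\theta(u-1)}{\theta(u)}\,T^{-1}.
\end{equation}

The given joint eigenspace contains a common eigenvector of the $H_s(u)$, say with eigenvalues $h_s(u)$. Multiply Eq. \eqref{baxter:b} at $v=w-s$ by $h_s(w-s+1)$ and sum over $0\leq s\leq L-N$. By Eq. \eqref{koszul} only the terms with $Q(w)$ and $Q(w-L)$ survive. By Eqs. \eqref{BN} and \eqref{Htop} the outcome is $Q(w)=\omega Q(w-L)$.
\end{proof}

\begin{lemma}[A Simple Eigenvalue]\label{perron:lem}
For $0<v<1$ and $z$ near $0$, the operator $B_1(v)$ has an algebraically simple eigenvalue.
\end{lemma}

\begin{proof}
It suffices to take $z=0$. By Eq. \eqref{R}, the entry of $B_1(v)$ at $(\bx,\by)$ is positive if every $y^a-x^a$ is a unit vector, and zero otherwise. In particular it is positive if $\by$ is the cyclic shift $(x^1,\ldots,x^m,\sigma x^1)$ of $\bx$, or the cyclic shift of a path $\bx'$. By the Perron--Frobenius theorem it remains to show that cyclic shifts and exchanges connect all closed paths.

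Extend a closed path in both directions by $x^{a+m}=\sigma x^a$. Since $\sigma^Nx=x+m\mathbf{1}$, this gives a $\sigma$-equivariant linear extension of the order \eqref{order} on the set of \emph{all} steps. Two such extensions differ by a bijection $w$ of $\Z$ with $w(a+m)=w(a)+m$. If $w$ is increasing, it is a shift. Otherwise two adjacent steps of the first extension occur in the opposite order in the second. They are then incomparable, and exchanging them (periodically) lowers the number of inversions of $w$ per period.
\end{proof}

\section{The Wronski map}\label{sec6}

\subsection{A Quot scheme}
Consider the covering of degree $L$
\[
E=\C/(L\Z+\tau\Z)\longrightarrow E'=\C/(\Z+\tau\Z).
\]
The conditions $Q(v+L)=\omega Q(v)$ and $Q(v+\tau)=e^{\mathrm{i}\alpha\g v}Q(v)$ define a line bundle of degree $-\g$ on $E$. Its direct image $\cW$ on $E'$ has rank $L$ and degree $-\g$. The fibre of $\cW$ at $v_0$ is the space of sequences on $v_0+\Z$ with multiplier $\omega$. Let $Y$ be the projective Quot scheme of subsheaves $\cF\subset\cW$ of rank $N$ and degree $-\kappa$, and write $\cQ=\cW/\cF$. We recall that the tangent space of $Y$ at $\cF$ is $\Hom(\cF,\cQ)$, and that $Y$ is smooth at $\cF$ if $\Ext^1(\cF,\cQ)=0$ \cite[Section 2.2]{huy-leh}. That $Y$ is nonempty will follow from Lemma \ref{kernel:lem}.

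\begin{proposition}[Smoothness and Connectedness]\label{quot:prp}
The scheme $Y$ is smooth of dimension $m$ and connected.
\end{proposition}

\begin{proof}
An endomorphism of $\cW$ has the form $Q(v)\mapsto\sum_{0\leq s<L}a_s(v)Q(v+s)$, where $a_s$ is entire and $L$-periodic with $a_s(v+\tau)=e^{-\mathrm{i}\alpha\g s}a_s(v)$. By Liouville's theorem $a_s$ is constant, and it vanishes unless $L$ divides $\g s$. With $k=\gcd(\g,L)$, the algebra $\operatorname{End}\cW$ is thus generated by the shift over $L/k$ and is isomorphic to $\C^k$. The eigenbundles of this shift give a decomposition $\cW=\cW_1\oplus\cdots\oplus\cW_k$, in which each summand has rank $L/k$ and degree $-\g/k$.

A homomorphism $\cQ\to\cF$ yields an endomorphism $\cW\to\cQ\to\cF\to\cW$ of square zero, and must therefore vanish. By Serre duality $\Ext^1(\cF,\cQ)=0$. So $Y$ is smooth, of dimension
\[
\chi(\cF,\cQ)=N(\kappa-\g)+(L-N)\kappa=m.
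\]

If $\Ext^1(\cF,\cW)=\Hom(\cW,\cF)^*$ is nonzero, then $\cF$ contains some $\cW_i$. Such $\cF$ form a Quot scheme of $\cW/\cW_i$. By the argument just given, its dimension is $\chi(\cF/\cW_i,\cQ)=m-m/k<m$. The open set $Y^0$ on which $\Ext^1(\cF,\cW)=0$ is therefore dense.

Any two bundles on $E'$ of equal rank and degree belong to a family over an irreducible base. Indeed, after a common twist they are extensions of their determinants by a trivial bundle \cite{ati}, and these extensions are parametrized by a vector bundle over the Picard variety. Take such a family $\cF_b$ through two points of $Y^0$. Over the open set where $\Ext^1(\cF_b,\cW)=0$, the spaces $\Hom(\cF_b,\cW)$ form a vector bundle. The injective homomorphisms form an irreducible open subset of it, whose image in $Y^0$ contains both points. Hence $Y^0$ and $Y$ are connected.
\end{proof}

Let $\cF\subset\cW$ be any subsheaf of rank $N$, with local frame $Q_1,\ldots,Q_N$. Denote by $C_r(v)$ the minor of the matrix $(Q_i(v-j))_{1\leq i\leq N,\,0\leq j\leq N}$ in which the column $j=r$ is omitted. A meromorphic frame of $\cF$ is linearly independent over the meromorphic functions of period $1$, so $C_0\not\equiv0$ by Casorati's criterion. The functions $b_r^{\cF}=C_r/C_0$ do not depend on the frame and transform as in Eq. \eqref{quasi}. The generic fibre of $\cF$ is the solution space of the corresponding equation \eqref{baxter:b}.

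The minor $C_0$ is a section of a line bundle on $E$ of degree $-L\deg\cF-N\g$. For $\cF\in Y$ this degree is $m$, and the divisor of $C_0$ defines the \emph{Wronski map}
\[
\Wr:Y\to\operatorname{Sym}^mE.
\]
Every $\cF\in Y$ is a subbundle, since otherwise $C_0$ would vanish on a full fibre of $E\to E'$, which has $L>m$ points. Thus $\cF$ is determined by $(b_r^{\cF})_r$.

\begin{lemma}[Kernel Bundles]\label{kernel:lem}
Let $b_r$ be meromorphic functions that transform as in Eq. \eqref{quasi}, with $b_N$ a nonzero multiple of $\theta(v+1)/\theta(v)$. Suppose that Eq. \eqref{baxter:b} is superperiodic with multiplier $\omega$, and that each fibre of $E\to E'$ contains at most one point at which some $b_r$ has a pole. Then $b_r=b_r^{\cF}$ for some $\cF\in Y$ with $\Wr(\cF)=z_1+\cdots+z_m$.
\end{lemma}

\begin{proof}
The sections of $\cW$ that solve Eq. \eqref{baxter:b} form a subbundle $\cF$. It has rank $N$ by superperiodicity, so $b_r=b^{\cF}_r$. Since $C_N(v)=C_0(v+1)$, the order of $C_0/\theta$ is constant along each fibre of $E\to E'$. This order is nonnegative, because $\theta$ has only $m<L$ zeros on $E$.

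On a given fibre, choose $v_0$ such that all $b_r$ are regular at $v_0+1,\ldots,v_0+L-1$. A sequence in the fibre of $\cF$ obeys the recurrence \eqref{baxter:b} at these points. It is therefore zero if it vanishes at $v_0,\ldots,v_0-N+1$. Thus $C_0(v_0+1)\neq0$, and the order is zero. So $C_0$ has the divisor $z_1+\cdots+z_m$, which also shows that $\deg\cF=-\kappa$.
\end{proof}

\subsection{Multiplicity one}

\begin{proposition}[Generic Spectrum]\label{generic:prp}
There is a dense Zariski open set $\Omega\subset\operatorname{Sym}^mE$ with the following property. For $z\in\Omega$ the points $z_a$ are distinct in $E'$, and the joint eigenvalues of the $B_r(v)$ are exactly the $(b_r^{\cF})_r$ with $\cF\in\Wr^{-1}(z)$, each of algebraic multiplicity one.
\end{proposition}

\begin{proof}
Suppose that the $z_a$ are distinct in $E'$. Then the operators $R_a(z_b-z_c)$ $(b\neq c)$ are invertible. By the symmetries noted in Section \ref{sec5}, the joint eigenvalues and their multiplicities depend only on the image of $z$ in $\operatorname{Sym}^mE$. By Eq. \eqref{BN}, Proposition \ref{super:prp} and Lemma \ref{kernel:lem}, each joint eigenvalue comes from a unique $\cF\in\Wr^{-1}(z)$.

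In particular, $\Wr$ is a dominant map between irreducible projective varieties of dimension $m$. Over a suitable $\Omega$ it is a finite unramified covering with connected total space. Let $\mu(\cF)\geq0$ be the dimension of the generalized joint eigenspace for $(b^{\cF}_r)_r$. Different sheets carry different eigenvalues, so $\mu$ is locally constant on $\Wr^{-1}(\Omega)$, and hence constant. By Lemma \ref{perron:lem} the constant is $1$.
\end{proof}

\begin{proposition}[Multiplicity One]\label{one:prp}
At $z=z^*$ all joint eigenspaces of the $B_r(v)$ in $\cH$ are one-dimensional.
\end{proposition}

\begin{proof}
The $z_a^*$ are distinct in $E$, so a small polydisc $Z\subset\C^m$ around $z^*$ is a chart of $\operatorname{Sym}^mE$. For $\cF\in\Wr^{-1}(Z)$ the function $t_r=\theta b_r^{\cF}$ is holomorphic in $(\cF,v)$. It is a section of a line bundle of degree $m$ on $E$ that depends only on $z$ and $r$. Given $z$, it is thus determined by its values at $m+1$ fixed generic points $v_0,\ldots,v_m$. Consider the map
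\[
\iota:\Wr^{-1}(Z)\to Z\times\C^{N(m+1)},\qquad\cF\mapsto\bigl(z,(t_r(v_s))_{r,s}\bigr).
\]
It is injective, and it is proper because $Y$ is projective. It is also an immersion. Indeed, if $\xi\in\Hom(\cF,\cQ)$ lies in the kernel of $d\iota$, then the $b_r^{\cF}$ are stationary in the direction $\xi$. The derivatives of the $Q_i$ in this direction then solve Eq. \eqref{baxter:b}, so $\xi$ vanishes generically. As $\cQ$ is locally free, $\xi=0$. The image of $\iota$ is thus a closed submanifold of dimension $m$.

Let $G(z)$ be the tuple of the transposes of the matrices $\theta(v_s)B_r(v_s)$, and let $w^*$ be a joint eigenvalue of $G(z^*)$. For $z$ near $z^*$, the generalized joint eigenspaces of $G(z)$ with eigenvalues near $w^*$ add up to a holomorphic vector bundle. Let $\cM\neq0$ be the space of germs of its sections at $z^*$. A holomorphic germ $F(z,w)$ at $(z^*,w^*)$ acts on $\cM$ as $F(z,G(z))$. If $F$ vanishes on the image of $\iota$, it acts as zero, because it does so for $z\in\Omega$ by Proposition \ref{generic:prp}. Hence $(z^*,w^*)$ lies in the image, and $\cM$ is a finitely generated module over the analytic local ring $(\mathcal{O},\mathfrak{m})$ of $Y$ at the corresponding point.

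This ring is regular of dimension $m$, and the $m$ functions $z_a-z_a^*$ form an $\cM$-regular sequence. By the Auslander--Buchsbaum formula \cite[Section 19]{mat}, $\cM$ is free, say $\cM\cong\mathcal{O}^\mu$. The multiplicities of all nearby joint eigenvalues are then divisible by $\mu$, so $\mu=1$ by Proposition \ref{generic:prp}. The one-dimensional space $\cM/\mathfrak{m}\cM$ is dual to the joint eigenspace in $\cH$ with eigenvalue $w^*$.
\end{proof}

\section{Proof of Theorem \ref{diagonalization:thm} in regime II}\label{sec7}

\subsection{Commutativity and simplicity}
The rotation $\rho$ acts on $\mathcal{C}(\overline\Gamma)$, commutes with the $D_r$, and satisfies $\rho^N=1$ there. Consider the eigenspace on which $f(\rho x)=\eta f(x)$, and choose $\zeta$ with $\zeta^L\eta=1$. The map $f\mapsto\tilde f=\zeta^{|x|}f$ embeds this eigenspace in $\cH^{\mathrm{sym}}$, and $D_r\tilde f=\zeta^r\widetilde{D_rf}$. By Proposition \ref{string:prp} the $D_r$ commute. Together with Proposition \ref{adjoint:prp} this proves (i).

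If moreover $f\neq0$ and $D_rf=\e_rf$ for all $r$, then $\tilde f$ is a joint eigenvector of the $B_r(v)$ at $z^*$, with eigenvalues
\begin{equation}\label{bstar}
b_r(v)=\xi^r\e_r\frac{[v-r\g]}{[v]},\qquad\xi=(-1)^\kappa\zeta.
\end{equation}
The substitution $Q(v)\to\xi^vQ(v)$ turns Eq. \eqref{baxter:b} into Eq. \eqref{baxter}. By Proposition \ref{super:prp}, Eq. \eqref{baxter} is superperiodic with multiplier $\omega\xi^{-L}=(-1)^{\kappa L}\omega\eta$. This is the necessity in (iv). It also shows that $\eta$ is determined by $\mathbf{e}$. Each joint eigenspace of the $D_r$ thus lies in a single eigenspace of $\rho$, and Proposition \ref{one:prp} gives (ii).

\subsection{Completeness of the Baxter equation}
Suppose conversely that Eq. \eqref{baxter} is superperiodic. Choose $\xi=(-1)^\kappa\zeta$ such that Eq. \eqref{baxter:b}, with the coefficients \eqref{bstar}, has multiplier $\omega$. At $z^*$ we have $\theta(v)=[v][v+1]\cdots[v+m-1]$, and $[v-N\g]=(-1)^\kappa[v+m]$. Lemma \ref{kernel:lem} therefore provides $\cF^*\in\Wr^{-1}(z^*)$ with these coefficients.

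Approach $\cF^*$ by a sequence of points $\cF\in\Wr^{-1}(\Omega)$. A subsequence of the corresponding unit eigenvectors $f_{\cF}$ converges to a joint eigenvector $f^*\in\cH$ at $z^*$ with the eigenvalues \eqref{bstar}. It suffices to show that $f^*\in\cH^{\mathrm{sym}}$. For then $\psi=\zeta^{-|x|}f^*$ satisfies $D_r\psi=\e_r\psi$ for $r=1,\ldots,N$, and the case $r=N$ says that $\psi\in\mathcal{C}(\overline\Gamma)$.

Since $R_a(u)$ has residue $[1]$ at $u=0$, the residue of $B_1(v)$ at $z_a$ is
\[
K_a=[1]\,R_{a-1}(z_a-z_{a-1})\cdots R_1(z_a-z_1)\,U\,R_{m-1}(z_a-z_m)\cdots R_a(z_a-z_{a+1}).
\]
For $1\leq a<m$ put $\Pi_a=U^aM\bigl((z_1,\ldots,z_a),(z_{a+1},\ldots,z_m)\bigr)$. Equation \eqref{inversion} and the relation $R_{b+1}U=UR_b$ give, by induction on $a$,
\begin{equation}\label{block}
K_1\cdots K_a=[1]^a\prod_{1\leq b<c\leq a}\frac{[z_c-z_b+1][z_c-z_b-1]}{[z_c-z_b]^2}\;\Pi_a .
\end{equation}
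The operator $\Pi_a$ is holomorphic near $z^*$. At $z^*$ its rightmost factor is $R_a(-1)$. The other factors $R_b$ have arguments in $\{-2,\ldots,1-m\}$, and are invertible because $m\leq L-2$. So we have to show that $\Pi_af^*=0$, or that the eigenvalue $\pi_a$ of $\Pi_a$ on $f_{\cF}$ tends to zero.

Let $\mathbf{t}(v)=(t_0(v),\ldots,t_N(v))$ with $t_r=\theta b_r^{\cF}$, and write $\asymp$ for equality up to factors that stay bounded away from $0$ and $\infty$. Put $\epsilon_b=z_b-z_{b-1}-1$. Then $|t_0(z_1-1)|\asymp1$, and $|t_0(z_b-1)|\asymp|\epsilon_b|$ for $b\geq2$. The eigenvalue of $K_b$ is $t_1(z_b)/\theta'(z_b)$, with $|\theta'(z_b)|\asymp1$. Hence Eq. \eqref{block} gives
\[
|\pi_a|\asymp\prod_{b\leq a}\frac{|t_1(z_b)|}{|t_0(z_b-1)|}.
\]
Now $t_0(z_b)=0=t_N(z_b-1)$. At $v=z_b$ and at $v=z_b-1$, the equation $\sum_r(-1)^rt_r(v)Q_i(v-r)=0$ is therefore a linear relation among the same $N$ vectors $(Q_i(z_b-j))_i$, $1\leq j\leq N$. These vectors have rank at least $N-1$, as $C_0(z_b-1)\neq0$. The two relations are thus proportional, and
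\[
|\pi_a|\asymp\prod_{b\leq a}\frac{\|\mathbf{t}(z_b)\|}{\|\mathbf{t}(z_b-1)\|}.
\]
For $b\geq2$ we have $\|\mathbf{t}(z_{b-1})\|\leq\|\mathbf{t}(z_b-1)\|+O(|\epsilon_b|)=O(\|\mathbf{t}(z_b-1)\|)$. It follows that $\pi_a=O(\|\mathbf{t}(z_a)\|)$. At $\cF^*$ all $t_r(v)$ contain the factor $[v+1]\cdots[v+m-1]$, which vanishes at $z_a^*=a-m$. So $\pi_a\to0$, and (iv) is proved. \qed

\section{Epilogue}\label{sec8}
The substitution $\g\to\g\pm L$ changes $D_r$ by a sign at most. The substitution $\g\to1-\g$ conjugates it by a diagonal matrix $\prod_{j<k}G_{jk}(x_j-x_k)$, where $G_{jk}(d+1)/G_{jk}(d)=[d+\g]/[d+1-\g]$ (cf.\ \eqref{nocrossing}). Theorems \ref{classification:thm} and \ref{diagonalization:thm} therefore combine into a statement without conditions on the parameters.

\begin{corollary}[Arbitrary Truncations]\label{all:cor}
Let $N\geq3$, $\g\in\mathbb{R}$, $L>0$ and $0<p<1$. On every truncation lattice the operators \eqref{Dr} commute, are normal with respect to suitable positive weights, and have simple joint spectrum.
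\end{corollary}

Proposition \ref{adjoint:prp} shows that $\overline{\e}_r=\e_{N-r}$ on the joint spectrum. Part (iv) of Theorem \ref{diagonalization:thm} thus has a consequence that does not mention the operators at all.

\begin{corollary}[Superperiodic Baxter Equations]
In regime II, and for every $0<p<1$, Eq. \eqref{baxter} is superperiodic for exactly $|\overline\Gamma|$ vectors $\mathbf{e}\in\C^n$. All of them satisfy $\overline{\e}_r=\e_{N-r}$.
\end{corollary}

Finally, the eigenfunctions are given by polynomials on the spectrum in both regimes. Let $\adj\mathcal{D}(\mathbf{e})$ be the adjugate of the matrix
\[
\mathcal{D}(\mathbf{e})=\sum_{r=1}^n(D_{N-r}-\e_{N-r})(D_r-\e_r).
\]
Its entries are real polynomials in $\mathbf{e}$. For $\mathbf{e}$ in the joint spectrum, $\mathcal{D}(\mathbf{e})$ is positive semidefinite with a one-dimensional kernel. The adjugate is then a positive multiple of the orthogonal projection onto this kernel.

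\begin{corollary}[Polynomial Eigenfunctions]
The joint eigenfunction $\psi$ with eigenvalue $\mathbf{e}$ satisfies
\[
\frac{\psi(x)\overline{\psi(y)}\Delta(y)}{\langle\psi,\psi\rangle_\Delta}=\frac{\bigl(\adj\mathcal{D}(\mathbf{e})\bigr)_{xy}}{\operatorname{tr}\adj\mathcal{D}(\mathbf{e})}\qquad(x,y\in\overline\Gamma).
\]
\end{corollary}

One feature of the simplicial case has not been extended here. In regime II we do not know whether there is always a lattice point at which no eigenfunction vanishes, and we have no triangular recurrence like the one behind part (iii) of Theorem \ref{diagonalization:thm}.

\appendix

\section{Classification of truncation lattices}\label{app}
This appendix proves Theorem \ref{classification:thm}. Let $\Gamma$ be a truncation lattice with $|\overline\Gamma|>1$. Then $L>1$, since some difference $x_j-x_k$ takes two values in $(0,L)$ that are one apart. Also $\g\notin\{0,1\}+L\Z$. Otherwise $W_{\{j\}}$ would be a nonzero constant, and (b) would contradict (a).

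\subsection*{Arrows}
For $j,l\in\Z$ and $w\in\{\g,1-\g\}$, draw an arrow $j\to l$ of weight $w$ if $x_l-x_j=w$ at some point of $\Gamma$. A hop from $x$ is open precisely if it lowers no difference $x_l-x_j$ that equals $\g$ or $1-\g$ at $x$, and the reverse of an open hop is open. Hence $x_l-x_j\in w+\Z_{\geq0}$ on $\Gamma$ for every arrow.

Conversely, let $x\in\Gamma$, and let $y\in x+\Z^N$ satisfy all these inequalities. The hop from $x$ by the set $J$ on which $y_j-x_j$ is maximal is open. By repeating it we find that $y\in\Gamma$. So $\Gamma$ is the set of integer solutions of a system of difference constraints. By the standard duality for such systems, $\min_\Gamma(x_l-x_j)$ is the largest weight of a directed route from $j$ to $l$, where jumps $k\to k\mp N$ of weight $\pm L$ are allowed besides the arrows. As $\Gamma\subset\cA$, the graph is strongly connected modulo $N$.

The order of the particles is the same throughout $\Gamma$. Hence at most one arrow of each weight leaves a given $j$, and arrows of equal weight preserve the order of the indices. If every $j$ emits an arrow of a given weight, these arrows therefore form a translation of $\Z$.

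\subsection*{Small coupling}
Suppose that $0<\g<1$. On the coset of $\Gamma$, each inequality $x_l-x_j\geq w$ is then equivalent to $x_l>x_j$. So $\Gamma$ is the intersection of its coset with $\cA$. Its points are given by $x_j-x_{j+1}=\gamma_j+n_j$, with fixed $\gamma_j\in(0,1]$ and arbitrary integers $n_j\geq0$ with a fixed sum $m\geq1$. At the point with $n_{j-1}=m$, the hop of particle $j+1$ leaves $\cA$, so it is not open. Since $x_{j-1}-x_j>1$, this forces $\gamma_j\in\{\g,1-\g\}$.

If $\gamma_j\neq\gamma_{j+1}$, take a point with $n_j=n_{j+1}=0$, which exists because $N\geq3$. There $x_j=x_{j+2}+1$, and the numerator and denominator of $W_{\{j+2\}}$ both have a simple zero. This contradicts (b). So all $\gamma_j$ are equal, and after replacing $\g$ by $1-\g$ if necessary we are in regime I with $\kappa=1$.

\subsection*{Arrows of both weights}
Assume from now on that $\g\notin(0,1)+L\Z$. Let $j\to i\to l$ be arrows of different weights $w$ and $1-w$. Then $l\not\equiv j$ (mod $N$). Indeed, if $l=j-sN$, the difference $x_i-x_j$ has minimum $w$ and maximum $w-1+sL$ on $\Gamma$, and both lie in one interval $(kL,(k+1)L)$. As $L>1$, this gives $s=1$ and $w\in(0,1)+L\Z$, which we have excluded.

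We claim that $j$ emits arrows of both weights. If $x_l-x_j=1$ at some point of $\Gamma$, then the denominator of $W_{\{j\}}$ vanishes there. By (b) two factors of the numerator vanish, and they belong to different weights because the particles are distinct. Otherwise there is a route from $j$ to $l$ of weight greater than $1$, and we may postpone its jumps to the end. Its first arrow is not $j\to i$, because $\min_\Gamma(x_l-x_i)=1-w$. This proves the claim.

Thus, if the head of an arrow emits both weights, then so does its tail. By strong connectivity, either only one weight occurs, or every $j$ emits arrows of both weights. After replacing $\g$ by $1-\g$ if necessary, the arrows of weight $\g$ are $j\to j-\kappa$ for all $j$. Those of weight $1-\g$ are either absent, or they are $j\to j+\kappa-k$ for all $j$, with $k\geq1$.

\subsection*{Conclusion}
Suppose first that both weights occur and $k=1$. Then $\Gamma$ is cut out by
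\[
x_j-x_{j+\kappa}\in\g+\Z_{\geq0},\qquad x_j-x_{j+\kappa-1}\in\g-1-\Z_{\geq0}.
\]
All gaps $x_j-x_{j+1}$ are integers, hence so are $\g$ and $L$, and $L>N$. Summation over $j$ shows that $m=\kappa L-N\g$ lies between $0$ and $L-N$. The substitution $\g\to1-\g$ replaces $m$ by $L-N-m$, so we may assume that $m\geq1$. A shift of $\g$ by a multiple of $L$ achieves $1\leq\kappa\leq N$. This is regime II if $m\geq2$, and regime I if $m=1$.

In the remaining cases, take a route from $j$ to $j-1$ of maximal weight $\gamma_0=\min_\Gamma(x_{j-1}-x_j)>0$. By translation it serves for every $j$. Suppose that it contains arrows of both weights, so that $k\geq2$. Deleting one arrow of each weight leaves a route from $j$ to $j+k-1$ of weight $\gamma_0-1$. Then $x_j-x_{j+k-1}<1$ on $\Gamma$ for all $j$. All gaps are then smaller than $1$, which contradicts $|\overline\Gamma|>1$.

We may thus assume that the route uses only arrows of weight $\g$. Then $\kappa$ is invertible modulo $N$, and we shift $\g$ so that $1\leq\kappa<N$. The integers $a_j=x_j-x_{j+\kappa}-\g\geq0$ have the sum $m=\kappa L-N\g\geq1$, and the inequalities $a_j\geq0$ alone force all gaps to be positive. By Eq. \eqref{gaps} this means that $\gamma>0$, so the parameters are in regime I. On the lattice \eqref{lattice} one has $x_j-x_{j+\kappa-k}<\g$, so any inequalities coming from arrows of weight $1-\g$ hold automatically. Hence $\Gamma$ is a translate of that lattice. \qed

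\end{document}
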